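\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\W}{\mathcal W}
\newcommand{\zt}{\zeta(\tfrac12+it)}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\meas}{meas}

\title[The zeta-function and the divisor problem]{On the higher moments of the difference between the error terms for the zeta-function and the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E^*(t)=E(t)-2\pi\Delta^*(t/2\pi)$ be Jutila's difference between the error terms in the mean square formula for $|\zt|$ and in the alternating divisor problem. We prove that
\[
\int_0^T(E^*(t))^4\,dt\ll_\e T^{33/19+\e},\qquad \int_0^T|E^*(t)|^5\,dt\ll T^{2-\eta}
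\]
with an absolute $\eta>0$, improving Ivi\'c's exponents $7/4$ and $2$. We also prove Jutila's conjecture on the fourth moment of $E(t+H)-E(t)$ for $H\ge T^{7/19}$. The main tool is a large values estimate for the sums of Atkinson and Vorono\"{\i} with arbitrary bounded coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Write $d(n)$ for the divisor function and $\gamma$ for Euler's constant, and put
\begin{align*}
\Delta(x)&=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\\
E(T)&=\int_0^T|\zt|^2\,dt-T\Big(\log\frac T{2\pi}+2\gamma-1\Big).
\end{align*}
The initial terms of Atkinson's formula \cite{At} for $E$ nearly coincide with those of Vorono\"{\i}'s formula for $\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\frac12\Delta(4x)$. To measure this agreement Jutila \cite{Ju} introduced
\[
E^*(t)=E(t)-2\pi\Delta^*\Big(\frac t{2\pi}\Big).
\]
He bounded its mean square over $[0,T]$ by $O(T^{4/3}\log^3T)$, and Ivi\'c \cite{Iv07} showed that this is the true order. So $E^*(t)$ is about $t^{1/6}$ in mean square, whereas $E(t)$ and $\Delta^*(t)$ are about $t^{1/4}$.

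The order of the fourth and fifth moments of $E^*$ is left open in \cite{Iv07}. The best bounds so far are those of Ivi\'c \cite[Parts II and IV]{IvS}:
\begin{equation}\label{old}
\int_0^T|E^*(t)|^k\,dt\ll_\e T^{(k+3)/4+\e}\qquad(3\le k\le5).
\end{equation}
The exponent is sharp for $k=3$, and one expects $1+k/6$ in general. By \cite[Part II, Theorem 4]{IvS}, an exponent valid for the $k$-th moment of $|E^*|$ is also valid for the $(2k+2)$-th moment of $|\zt|$. Thus \eqref{old} contains Heath-Brown's bound for the twelfth moment.

For the zeta-function itself, de Faveri and Pandey \cite{FP} have recently passed the classical exponents. They obtain $T^{37/30+\e}$ for the sixth moment and a power saving for the twelfth. Such bounds do not imply bounds for $E^*$, which involves the divisor problem and can be large where $\zt$ is of ordinary size. Our purpose is to improve \eqref{old}.

\begin{theorem}\label{T1}
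We have
\[
\int_0^T|E^*(t)|^{56/15}\,dt\ll_\e T^{5/3+\e},\qquad
\int_0^T(E^*(t))^4\,dt\ll_\e T^{33/19+\e}.
\]
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $\eta>0$ such that
\[
\int_0^T|E^*(t)|^5\,dt\ll T^{2-\eta}.
\]
\end{theorem}

We obtain $\eta=10^{-6}$ and have not optimized it. By H\"older's inequality, \eqref{old} is now improved for every $3<k\le5$. It is conjectured in \cite{Iv07} that $E^*(T)\ll_\e T^{1/4+\e}$. In this direction Theorem \ref{T1} gives the following bound, in which \eqref{old} would give the exponent $3/4$.

\begin{corollary}
The set of $t\le T$ with $|E^*(t)|>T^{1/4}$ has measure $O_\e(T^{11/15+\e})$.
\end{corollary}

Jutila conjectured that the fourth moment of $E(t+H)-E(t)$ over $[T,2T]$ is $O_\e(T^{1+\e}H^2)$ for $1\le H\le\sqrt T$. Ivi\'c \cite{Iv09} obtained this for $H\ge T^{3/8}$. The next theorem gives it for $H\ge T^{7/19}$.

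\begin{theorem}\label{T3}
For $1\le H\le\sqrt T$ we have
\[
\int_T^{2T}\big(E(t+H)-E(t)\big)^4\,dt\ll_\e T^\e\big(TH^2+T^{33/19}\big).
\]
\end{theorem}

The proof also lowers slightly the exponent $37/30$ of \cite{FP}.

\begin{corollary}\label{C2}
We have
\[
\int_0^T|\zt|^{29/4}\,dt\ll_\e T^{11/8+\e},\qquad \int_0^T|\zt|^6\,dt\ll_\e T^{16/13+\e}.
\]
\end{corollary}

Theorem \ref{T1} falls short of the expected exponent $5/3$ for the fourth moment. Our method gives nothing new for the terms with $n$ a little above $T^{1/3}$, and these would also have to be improved.

The obstacle in \eqref{old} is an exponential sum of length $N\approx T^{1/2}$ which might often be of size $N^{3/4}$. We show that the points where this happens would have large additive energy, and that this is impossible when the coefficients are bounded. The second step (Lemma \ref{energy}) adapts an argument of Guth and Maynard \cite{GM}, which builds on Heath-Brown \cite{HB}. Bounding a bilinear Fourier sum by additive energy is familiar from the work of Dyatlov and Zahl \cite{DZ}. The closest recent work is \cite{FP} and that of Miao and Zhang \cite{MZ} on prime power moduli, and we claim no priority for bringing additive energy to moment problems. The particular difficulty here is that Atkinson's phase is not a multiple of $\sqrt{nt}$. It is dealt with in Lemmas \ref{kernel}, \ref{fourth} and \ref{LV}. We do not use \eqref{old}.

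\section{The necessary lemmas}

We put $\ee(x)=\exp(2\pi ix)$. The letter $\e$ denotes a small positive constant which may change from line to line, and $A\lessapprox B$ means $A\ll_\e T^\e B$. A quantity is \emph{negligible} if it is smaller than any fixed negative power of the large parameter. A set is \emph{well spaced} if its points are at least $1$ apart, and $\sum\pm z_i$ stands for $z_1+z_2-z_3-z_4$.

Two standard devices will be used.

(S) \emph{Separation of variables.} Suppose that $w_n^{(j)}(t)\ll_j(Q/|I|)^j$ for all $j\ge0$, uniformly in $n\ll T$, on a fixed dilate of an interval $I$, where $Q\ge1$. Multiply by a cut-off and expand in a Fourier series. If $|c_n|,|z_n(t)|\le1$, it follows that on $I$ the sum $\sum c_nw_n(t)z_n(t)$ is bounded, up to a negligible error, by $O(QT^\e)$ terms $O(|\sum c_n'z_n(t)|)$. Here the $c_n'$ are independent of $t$ and $|c_n'|\le1$.

(P) \emph{The Plancherel--P\'olya inequality.} If the spectrum of $G$ lies in an interval of length $O(\Lambda)$, the points $x_r$ are $1/\Lambda$ apart and $p\ge1$, then $\sum|G(x_r)|^p\ll\Lambda\int|G|^p$. This holds on $\mathbb R$, and for $\Lambda\ge1$ on $\mathbb R/\mathbb Z$.

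\begin{lemma}[{\cite{At}, \cite[Chapter 15]{IvB}}]\label{explicit}
Let
\begin{align*}
f(t,n)&=2t\arsinh\sqrt{\pi n/2t}+\sqrt{2\pi nt+\pi^2n^2}-\pi/4,\qquad g(t,n)=\sqrt{8\pi nt}-\pi/4,\\
a(t,n)&=(1+\pi n/2t)^{-1/4}\sqrt{\pi n/2t}\,\big/\arsinh\sqrt{\pi n/2t}.
\end{align*}
For $t\asymp T$ we have
\begin{align*}
E(t)&=\Big(\frac{2t}\pi\Big)^{1/4}\sum_{n\le T}\frac{(-1)^nd(n)}{n^{3/4}}a(t,n)\cos f(t,n)+\Sigma_2(t)+O(\log^2T),\\
2\pi\Delta^*\Big(\frac t{2\pi}\Big)&=\Big(\frac{2t}\pi\Big)^{1/4}\sum_{n\le T}\frac{(-1)^nd(n)}{n^{3/4}}\cos g(t,n)+O_\e(T^\e),
\end{align*}
where, with $N'(t)=t/2\pi+T/2-(T^2/4+Tt/2\pi)^{1/2}$,
\[
\Sigma_2(t)=-2\sum_{n\le N'(t)}\frac{d(n)}{\sqrt n\,\log(t/2\pi n)}\cos\Big(t\log\frac t{2\pi n}-t+\frac\pi4\Big).
\]
\end{lemma}

Note that $\partial_tf=2\arsinh\sqrt{\pi n/2t}$. For small $n/t$ there is a convergent expansion
\begin{equation}\label{series}
f(t,n)=g(t,n)+a_3n^{3/2}t^{-1/2}+a_5n^{5/2}t^{-3/2}+\cdots.
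\end{equation}

\begin{lemma}[{Robert and Sargos \cite[Theorem 2]{RS}}]\label{RS}
Fix a real $\alpha\ne0,1$. The number of quadruples of integers $n_i\in(N,2N]$ with $|\sum\pm n_i^\alpha|\le\delta N^\alpha$ is $\ll_\e N^\e(N^2+\delta N^4)$.
\end{lemma}

From now on $N$ and $U$ are linked by $NU^2=T$. We consider the sums
\begin{equation}\label{S}
S(t)=\sum_{N<n\le2N}c_n\exp(i\phi(t,n)),\qquad\phi\in\{f,g\},\quad|c_n|\le1,
\end{equation}
and define, the supremum being over all such sums,
\[
\mu(U,\la)=\sup\,\meas\{t\in[T,3T]:\ |S(t)|\ge\la(N/U)^{1/2}\}.
\]
The normalization comes from $T^{1/4}N^{-3/4}=(U/N)^{1/2}$.

\begin{lemma}\label{reduce}
Let $T^{1/10}\le\la\le T^{1/3}$ and $1\le H\le\sqrt T$. Measuring in $t\in[T,2T]$, and taking suprema over $\la\le U\le\sqrt{2T}$, we have
\begin{align}
\meas\{|E^*(t)|\ge\la T^\e\}&\ll_\e T^\e\sup_U\mu\Big(U,\la\max\Big(1,\frac{U^3}T\Big)\Big),\label{red1}\\
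\meas\{|E(t+H)-E(t)|\ge\la T^\e\}&\ll_\e T^\e\sup_U\mu\Big(U,\la\max\Big(1,\frac U{H+\la}\Big)\Big).\label{red2}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=\e/10$ and $G=\la T^\delta$. Fix a smooth $\psi\ge0$ of integral $1$ supported in $[0,1]$, and write $Y_\pm(t)=\int Y(t\pm Gu)\psi(u)\,du$. Since $|\zeta|^2\ge0$ and $d(n)\ll n^\delta$, both $Y=E$ and $Y=E^*$ satisfy
\[
Y_-(t)-O(GT^\delta)\le Y(t)\le Y_+(t)+O(GT^\delta).
\]
So it suffices to treat $E^*_\pm(t)$ and $E_\pm(t+H)-E_\mp(t)$.

Insert Lemma \ref{explicit}. Freezing $N'$ during the integration over $u$ costs $O(1)$. The phases in $\Sigma_2$ have $t$-derivative $\gg1$, so repeated integration by parts makes $\Sigma_2$ negligible. The same applies to the terms $n>T/\la^2$ of the other sums, for which $G\,\partial_t\phi\gg T^\delta$.

Split the remaining terms into blocks $N<n\le2N$; then $\la\le U\le\sqrt{2T}$. A block is the real part of
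\[
T^\delta(U/N)^{1/2}\sum c_nw_n(t)\exp(i\phi(t,n)),
\]
where $|c_n|\le1$, and $w_n^{(j)}\ll(T^\delta/T)^j$ because $G/U\le T^\delta$.

In the case of $E^*$ and $U\ge T^{1/3}$ we merge the two blocks with the same $N$ into one block with phase $g$. By \eqref{series}, the $j$-th $t$-derivative of $a\exp(i(f-g))-1$ is $\ll N^{3/2}T^{-1/2-j}$. Thus the weights gain a factor $N^{3/2}T^{-1/2}=T/U^3$.

In the case of the increment and $U\ge H$ we merge the blocks at $t+H$ and $t$. By the mean value theorem the weights gain a factor $(H+G)/U\le T^\delta(H+\la)/U$. For $U<H$ we keep these blocks apart. An application of (S) completes the proof.
\end{proof}

In Lemmas \ref{kernel}, \ref{spacing}, \ref{energy} and \ref{LV}, $N$ is large and $0\le\theta\le N^{-1/10}$. Put
\[
h(\xi)=\theta^{-2}\sinh^2(\theta\xi),
\]
which means $\xi^2$ when $\theta=0$, and define $\xi_n>0$ for real $n>0$ by $Nh(\xi_n)=n$. The Legendre transform $h^*$ of $h$ satisfies
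\[
(h^*)'(v)=\frac{\arsinh(\theta v)}{2\theta}=\frac v2+\theta^2q(v).
\]
On bounded sets $q$ has bounded derivatives of each order, and $q'''=-\frac12+O(\theta^2)$. Fix a smooth $w\ge0$, supported in $[\frac12,2]$ and equal to $1$ on $[0.9,1.5]$, and let
\[
K_L(y)=\int w(\xi)h'(\xi)\,\ee(y\xi-Lh(\xi))\,d\xi.
\]
For $L\ge1$ and any fixed $A$, stationary phase \cite[Section 7.7]{Ho} gives
\begin{equation}\label{stat}
K_L(y)=L^{-1/2}b(y/L)\,\ee(Lh^*(y/L))+O((L+|y|)^{-A}).
\end{equation}
Here $b$ depends on $L$, $\theta$ and $A$, is supported in $[\frac12,5]$, and has derivatives bounded uniformly in $L$ and $\theta$.

\begin{lemma}\label{kernel}
Let $L\ge N$, let $x_1,\dots,x_4$ lie in an interval of length $L$, and put $s=\sum\pm x_i$. Then
\[
\int_{-\infty}^\infty K_L(y-x_1)K_L(y-x_2)\overline{K_L(y-x_3)K_L(y-x_4)}\,dy\ll L^{-1}(1+|s|)^{-1/2}.
\]
The integral is negligible if $|s|\ge(1+\theta^2L)N^\e$.
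\end{lemma}

\begin{proof}
Put $u_i=x_i/L$. By \eqref{stat} we must estimate $L^{-1}\int b_1(v)\ee(\Phi(v))\,dv$, where $b_1$ is a smooth function with bounded derivatives on an interval of bounded length, and
\[
\Phi'(v)=-\frac s2+\theta^2L\sum\pm q(v-u_i).
\]
Since $u_2=u_3+u_4-u_1+s/L$, the mean value theorem gives
\[
\sum\pm q^{(j)}(v-u_i)=(u_1-u_3)(u_1-u_4)q^{(j+2)}(v_j)+O(|s|/L)
\]
with bounded $v_j$. Let $Y=\theta^2L|u_1-u_3||u_1-u_4|$, so that $Y\le\theta^2L$, and let $c>0$ be a small constant. If $Y\le c|s|$, then $|\Phi'|\gg|s|$ and all higher derivatives are $O(|s|)$. The integral over $v$ is then $O((1+|s|)^{-A})$ for each $A$. If $Y>c|s|$, then $|\Phi''|\gg|s|$, and we use the second derivative test.
\end{proof}

The next lemma shows that Atkinson's sums obey the fourth moment bound which Lemma \ref{RS} gives for Vorono\"{\i}'s sums.

\begin{lemma}\label{fourth}
We have
\begin{align}
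\mu(U,\la)&\lessapprox TU\la^{-2}&&(1\le U\le\sqrt{2T}),\label{mu2}\\
\mu(U,\la)&\lessapprox(TU^2+T^2U^{-1})\la^{-4}&&(T^{1/5}\le U\le\sqrt{2T}).\label{mu4}
\end{align}
\end{lemma}

\begin{proof}
The first derivative test gives $\int_T^{3T}|S|^2dt\lessapprox TN$, and hence \eqref{mu2}. For \eqref{mu4} we prove that
\begin{equation}\label{L4}
\int_T^{3T}|S(t)|^4dt\lessapprox TN^2\max(1,D),\qquad D=N/U.
\end{equation}
Take $\theta=0$, so that $\xi_n=\sqrt{n/N}$, and put $X=NU$. By \eqref{series},
\[
\phi(t,n)=-\pi/4+2\pi(x\xi_n+y\xi_n^3)+O(N^{5/2}T^{-3/2}),
\]
where $x=\sqrt{2Nt/\pi}\asymp X$ and $y=y(t)\ll D$. As $N\le T^{3/5}$, the last term is removed by (S). If $D\le1$ the cubic term is removed too; then $X\ge N^2$, and \eqref{L4} follows from Lemma \ref{RS} with $\alpha=1/2$.

Let $D>1$. Replace $y(t)$ by a supremum over $|y|\ll D$, apply Sobolev's inequality in $y$, and integrate against Fej\'er kernels in $x$ and $y$. The integral in \eqref{L4} is then $\lessapprox TD\mathcal N$, where $\mathcal N$ counts the solutions of
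\[
\Big|\sum\pm\xi_{n_i}\Big|\le1/X,\qquad\Big|\sum\pm\xi_{n_i}^3\Big|\le1/D.
\]
The identity $2(u^3+v^3)=3(u+v)(u^2+v^2)-(u+v)^3$ shows that these solutions satisfy $\sum\pm\xi_{n_i}^2\ll1/D$. Since $XD=N^2$, another use of Fej\'er kernels gives
\[
\mathcal N\ll N^{-2}\int_{-D}^D\int_{-X}^X\Big|\sum_nw(\xi_n)\ee(x\xi_n+y\xi_n^2)\Big|^4dx\,dy.
\]
It remains to show that the double integral is $\lessapprox N^4$.

By Poisson summation the sum is $N\sum_mK_{mN-y}(x)$. The first and second derivative tests give $\int|K_{-y}(x)|^4dx\ll(1+|y|)^{-1}$, so $m=0$ contributes $O(N^4\log N)$. Terms with $|m|>CU$ are negligible for a large constant $C$.

By symmetry and dyadic subdivision we may now restrict $m$ to $(M,2M]$, where $1/2\le M\ll U$. Fix $y$, insert \eqref{stat} with $h^*(v)=v^2/4$, and expand the fourth power. The $x$-integral of a product of four kernels is $O(1/MN)$. It is negligible unless
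\[
\sum\pm(m_iN-y)^{-1}\lessapprox(MN)^{-2}.
\]
Because $|y|/N\le1/U\ll1/M$ and $M\ll N$, this forces $\sum\pm m_i^{-1}\lessapprox M^{-3}$. By Lemma \ref{RS} with $\alpha=-1$ there are $\lessapprox M^2$ such quadruples. Their contribution is $\lessapprox DN^3M\ll N^4$.
\end{proof}

\begin{lemma}\label{spacing}
Let $N\le L\ll N^{4/3}$. For every real $\alpha$, the number of pairs of distinct integers $n,n'\in(N,2N]$ with $|\xi_{n'}-\xi_n-\alpha|\le1/L$ is $O(N^2/L)$.
\end{lemma}

\begin{proof}
Put $m=L/N$. The $\xi_n$ are $\gg1/N$ apart, so we may assume that $m$ is large and that $1/N\ll\alpha\le1$. Then $n$ determines $n'$, and $\varphi(n)=Nh(\xi_n+\alpha)-n$ is within $O(1/m)$ of an integer. As a function of a real variable,
\[
\varphi'(n)=\frac{h'(\xi_n+\alpha)}{h'(\xi_n)}-1\asymp\alpha,\qquad-\varphi''(n)\asymp\frac\alpha N.
\]
If $\alpha\le m/N$, the number of such $n$ is
\[
\ll(1+\alpha N)\Big(1+\frac1{m\alpha}\Big)\ll\frac Nm+m.
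\]
If $\alpha>m/N$, the Fej\'er kernel and van der Corput's second derivative test bound it by
\[
\ll\frac Nm+\frac1m\sum_{k\le m}\Big((k\alpha N)^{1/2}+\Big(\frac N{k\alpha}\Big)^{1/2}\Big)\ll\frac Nm+(mN)^{1/2}.
\]
Both bounds are $O(N/m)$, since $m\ll N^{1/3}$.
\end{proof}

We turn to the large values of
\begin{equation}\label{F}
F(x)=\sum_{N<n\le2N}c_n\ee(x\xi_n),\qquad|c_n|\le1.
\end{equation}
An interval $[jB,(j+1)B)$ with $j\in\mathbb Z$ will be called a \emph{$B$-block}.

\begin{lemma}\label{energy}
Let $N\le L\ll N^{4/3}$ and $1\le B\le L$. Let $\W$ be a well spaced set of $R$ points in an interval of length $L$, on which $|F|\ge V$. If every $B$-block contains at most $\nu$ points of $\W$, then
\[
\#\Big\{(x_i)\in\W^4:\Big|\sum\pm x_i\Big|\le6B\Big\}\ll\Big(\frac{BNR^3}{V^2}+\frac{\nu RN^4}{V^4}\Big)\log^4N.
\]
\end{lemma}

\begin{proof}
Let $r_j$ be the number of points in the $j$-th block. The count is $\ll\int_0^1|\sum r_j\ee(j\alpha)|^4d\alpha$. By Minkowski's inequality it suffices to bound $\rho^4\mathcal E$ for each power of two $\rho\le\nu$, where
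\[
\mathcal C=\{j:\rho\le r_j<2\rho\},\qquad P(\alpha)=\sum_{j\in\mathcal C}\ee(j\alpha),\qquad\mathcal E=\int_0^1|P|^4d\alpha.
\]
Take a Schwartz function $\chi$ with spectrum in $[-\frac12,\frac12]$ and $|\chi|\ge1$ on $[0,1]$. By (P),
\[
\mathcal I(j):=\int|F(jB+y)\chi(y/B)|^2dy\gg\rho V^2\qquad(j\in\mathcal C).
\]
Exactly $\mathcal E$ triples from $\mathcal C$ have $j_1+j_2-j_3\in\mathcal C$. Expanding $|F|^2$ and using $|c_n|\le1$, we get
\[
\rho V^2\mathcal E\ll\sum_{j_1,j_2,j_3\in\mathcal C}\mathcal I(j_1+j_2-j_3)
\ll B\sum_{|\xi_n-\xi_{n'}|\le1/B}|P(B(\xi_n-\xi_{n'}))|^3.
\]
The terms $n=n'$ give $O(BN|\mathcal C|^3)$. By Lemma \ref{spacing}, an interval of length $B/L$ contains $O(N^2/L)$ of the other arguments of $P$. The frequencies of $P$ lie in an interval of length $O(L/B)$. So by (P) these terms give
\[
\ll N^2\int_0^1|P|^3d\alpha\le N^2(|\mathcal C|\,\mathcal E)^{1/2}.
\]
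Hence
\[
\mathcal E\ll\frac{BN|\mathcal C|^3}{\rho V^2}+\frac{|\mathcal C|N^4}{\rho^2V^4},
\]
and the lemma follows from $\rho|\mathcal C|\le R$.
\end{proof}

\section{The large values estimate}

\begin{lemma}\label{LV}
Let $1\le M\le N^{1/3}$ and $J=1+\theta^2MN$. If $|F|\ge V$ on a well spaced set $\W\subset[0,MN]$ of $R$ points, then
\[
R\ll_\e N^\e\big(N^2V^{-2}+M^{3/4}N^{11/4}V^{-3}+J^{1/4}M^{3/2}N^4V^{-5}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $R\ge1$, so that $V\ll N$. Choose $|\alpha_x|=1$ with $\alpha_xF(x)=|F(x)|$, and let $Z(\xi)=\sum_{x\in\W}\alpha_x\ee(x\xi)$. Cauchy's inequality and Poisson summation give
\begin{equation}\label{HM}
R^2V^2\ll N\sum_nw(\xi_n)|Z(\xi_n)|^2=N^2\sum_{m\in\mathbb Z}\mathcal B_m,
\end{equation}
where
\[
\mathcal B_m=\sum_{x,x'\in\W}\alpha_x\overline{\alpha_{x'}}K_{mN}(x-x').
\]
We have $\mathcal B_0\ll R$ and $\mathcal B_{-m}=\overline{\mathcal B_m}$. By \eqref{stat} the terms $m>2M$ are negligible.

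Fix $1\le m\le2M$, and put $L=mN$ and $G(y)=\sum_{x\in\W}\overline{\alpha_x}K_L(y-x)$. The spectrum of $G$ lies in $[\frac12,2]$, so H\"older's inequality and (P) give
\begin{equation}\label{Holder}
\mathcal B_m\ll R^{3/4}\|G\|_4.
\end{equation}
We claim that
\begin{equation}\label{claim}
\|G\|_4^4\ll N^\e L^{-1}\big(J^{1/2}NR^3V^{-2}+RN^4V^{-4}\big).
\end{equation}

Cut $\W$ into pieces lying in consecutive intervals of length $L$. By \eqref{stat}, the corresponding parts of $G$ have boundedly overlapping supports, apart from negligible errors. The right side of \eqref{claim} is superadditive in $R$. So in proving \eqref{claim} we may assume that $\W$ lies in one such interval.

Let $J_1$ be the least power of two exceeding $(1+\theta^2L)N^\e$. Then $J_1\le L$ and $J_1\ll JN^\e$. To each $x\in\W$ attach the largest block containing $x$ whose length $B$ is a power of two in $[1,J_1]$ and which holds at least $\sqrt B$ points of $\W$. Such a block exists, since $B=1$ qualifies. Two attached blocks are equal or disjoint. We sort them into $O(\log^2N)$ classes by their length and by the dyadic size of their number of points. By Minkowski's inequality we may replace $\W$ by the points of one class. Then there are $B$ and $\nu\gg\sqrt B$ with these properties:
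\begin{itemize}
\item[(i)] every $B$-block meeting $\W$ holds between $\nu$ and $2\nu$ of its points;
\item[(ii)] for each power of two $B'\in(B,J_1]$, every $B'$-block holds at most $\sqrt{B'}$ of its points.
\end{itemize}

Let $G_j$ be the part of $G$ coming from the $j$-th $B$-block, and expand $\|G\|_4^4$ over quadruples of occupied blocks. We have $\|G_j\|_\infty\ll\nu L^{-1/2}$ by \eqref{stat}. We also have $\|G_j\|_2^2\ll\nu$, by Plancherel's theorem and the spacing of $\W$. So each quadruple of blocks contributes $O(\nu^3/L)$.

A quadruple of blocks with $|\sum\pm j_i|\le4$ accounts for at least $\nu^4$ of the quadruples of points counted in Lemma \ref{energy}. These quadruples of blocks therefore contribute
\[
\ll\frac{N^\e}{\nu L}\Big(\frac{BNR^3}{V^2}+\frac{\nu RN^4}{V^4}\Big).
\]
This is acceptable, since $B/\nu\ll\sqrt{J_1}$.

We expand the other quadruples of blocks into quadruples of points. These have $|s|>B$, where $s=\sum\pm x_i$. By Lemma \ref{kernel}, those with $|s|>J_1$ are negligible. By Lemma \ref{kernel}, Lemma \ref{energy} and (ii), those with $B'/2<|s|\le B'$, where $B<B'\le J_1$, contribute
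\[
\ll\frac{N^\e}{L\sqrt{B'}}\Big(\frac{B'NR^3}{V^2}+\frac{\sqrt{B'}RN^4}{V^4}\Big).
\]
Summing over the powers of two $B'$ proves \eqref{claim}.

Finally, \eqref{HM}, \eqref{Holder} and \eqref{claim} give
\[
RV^2\ll N^{2+\e}\big(1+M^{3/4}N^{3/4}V^{-1}+J^{1/8}M^{3/4}R^{1/2}V^{-1/2}\big).
\]
Solving for $R$ proves the lemma.
\end{proof}

We now pass from the sums \eqref{F} to the sums \eqref{S}, by Huxley's device of subdividing the range of $t$.

\begin{lemma}\label{window}
Let $T^{1/5}\le U\le T^{1/3}$, $\la\ge1$ and $1\le M\le U^{3/2}N^{-1/2}$. Suppose that every sum \eqref{F} with $0\le\theta\le2/U$ satisfies $|F|\ge T^{-\e}\la(N/U)^{1/2}$ at no more than $R_0$ well spaced points of $[0,MN]$. Then
\[
\mu(U,\la)\ll_\e T^{1+\e}R_0/(MN).
\]
\end{lemma}

\begin{proof}
Note that $M\le U$. For $t_0\in[T,3T]$ put $x=\sqrt{2N/\pi}\,(\sqrt t-\sqrt{t_0})$, so that $dt/dx\asymp U$. The interval $[T,3T]$ is covered by $O(U/M)$ ranges $0\le x\le MN$. On such a range take $\theta=0$ if $\phi=g$, and $\theta=\sqrt{\pi N/2t_0}$ if $\phi=f$. In both cases $\partial_x\phi=2\pi\xi_n$ at $x=0$, so
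\[
\phi(t,n)=\phi(t_0,n)+2\pi x\xi_n+r_n(x),\qquad r_n(0)=r_n'(0)=0.
\]
By \eqref{series}, $r_n^{(j)}\ll(N/U)(NU)^{-j}$ for $j\ge2$. Since $M^2N\le U^3$, it follows that $r_n^{(j)}\ll(MN)^{-j}$ for all $j\ge0$. So (S) removes the factor $\exp(ir_n(x))$, and each range contributes $O(T^\e UR_0)$ to the measure. This suffices, as $U^2=T/N$.
\end{proof}

\begin{lemma}\label{main}
For $1\le\la\le U\le T^{1/3}$ we have
\begin{align}
\mu(U,\la)&\lessapprox T^2U^{-1}\la^{-4},\label{A}\\
\mu(U,\la)&\lessapprox T^{11/8}U^{7/8}\la^{-7/2}.\label{B}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{A} follows from \eqref{mu2} if $U\le T^{1/4}$, and from \eqref{mu4} otherwise. The bound \eqref{B} follows from \eqref{mu2} if $U\la^{12}\le T^3$, and from \eqref{A} if $U^{15}\la^4\ge T^5$. So assume that
\[
U\la^{12}>T^3,\qquad U^{15}\la^4<T^5.
\]
Then $T^{3/13}<U<T^{3/11}$. Choose $M=\la^2(U/T)^{1/2}$. The first assumption gives $M>U^{1/3}\ge U^2/N$, whence $J\ll MN/U^2$. From $\la\le U$ and the second assumption we get
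\[
M\le U^{3/2}N^{-1/2},\qquad M^6N^{-2}=\la^{12}U^7T^{-5}\le\la^4U^{15}T^{-5}<1.
\]
Thus Lemmas \ref{LV} and \ref{window} apply, and they give
\[
\frac{\mu(U,\la)}T\lessapprox\frac U{M\la^2}+\frac{N^{1/4}U^{3/2}}{M^{1/4}\la^3}+\frac{M^{3/4}N^{3/4}U^2}{\la^5}.
\]
Each of the last two terms equals $T^{3/8}U^{7/8}\la^{-7/2}$. The ratio of the first term to this quantity is $(TU^{-3}\la^{-4})^{1/8}$, which is less than $1$.
\end{proof}

\section{The proofs of the theorems}

It is enough to integrate over $[T,2T]$. By \cite{IM} and \cite{HH}, both $\Delta(t)$ and $E(t)$ are $O_\e(t^{7/22+\e})$. Values below $T^{1/10+\e}$ contribute $O(T^{3/2+\e})$ to each of the integrals in the theorems. After a dyadic subdivision we therefore need Lemma \ref{reduce} only for
\[
T^{1/10}\le\la\le T^{8/25}.
\]

\begin{proof}[Proof of Theorem \ref{T1}]
For $U\ge T^{1/3}$, \eqref{mu4} gives
\begin{equation}\label{low}
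\mu(U,\la U^3/T)\lessapprox T^5U^{-10}\la^{-4}\le T^{5/3}\la^{-4}.
\end{equation}
For $\la\le U\le T^{1/3}$ take the geometric mean of \eqref{A} and \eqref{B} with weights $7/15$ and $8/15$, which eliminates $U$. Together with \eqref{A} itself this gives
\begin{equation}\label{high}
\mu(U,\la)\lessapprox\min\big(T^{5/3}\la^{-56/15},\,T^2\la^{-5}\big)\le T^{33/19}\la^{-4}.
\end{equation}
The last step uses the weights $15/19$ and $4/19$. Both assertions follow from \eqref{red1}, \eqref{low} and \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eta=10^{-6}$. The range \eqref{low} contributes $\lessapprox T^{5/3+8/25}$, which is acceptable. So it suffices to prove that
\begin{equation}\label{five}
\la^5\mu(U,\la)\lessapprox T^{2-2\eta}\qquad(\la\le U\le T^{1/3}).
\end{equation}
This follows from \eqref{A} if $U\ge\la T^{2\eta}$. It follows from \eqref{B} if $U\le T^{5/19-\eta}$, since \eqref{B} gives $\la^5\mu\lessapprox T^{11/8}U^{19/8}$.

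In the remaining case $T^{5/19-\eta}<U<\la T^{2\eta}\le T^{8/25+2\eta}$. Then $M=T^{2\eta-1}U^4$ is admissible in Lemma \ref{window}. We use the exponent pair (see \cite[Chapter 3]{GK})
\[
(\kappa,\ell)=BA^{10}B(0,1)=\Big(\frac12-\frac{11}{4094},\ \frac12+\frac1{4094}\Big).
\]
The derivatives of $n\mapsto\xi_n$ agree with those of $\sqrt{n/N}$ up to factors $1+O(\theta^2)$. Hence
\[
\sum_{N<n\le2N}\ee(y\xi_n)\ll N/|y|+M^\kappa N^\ell\qquad(1\le|y|\le MN).
\]
If $|F|\ge V$ at $R$ well spaced points of $[0,MN]$, the Hal\'asz--Montgomery inequality therefore gives
\begin{equation}\label{HM2}
R^2V^2\ll RN^2\log N+R^2M^\kappa N^{1+\ell}.
\end{equation}
For $V=T^{-\e}\la(N/U)^{1/2}$ we have
\[
\frac{V^2}{M^\kappa N^{1+\ell}}\ge T^{-5\eta-2\e}\big(U^{46}T^{-12}\big)^{1/4094}\ge T^\eta,
\]
because $U^{46}T^{-12}\ge T^{2/19-46\eta}$. So the last term of \eqref{HM2} may be dropped, and $R\lessapprox NU\la^{-2}$. Lemma \ref{window} now gives
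\[
\la^5\mu(U,\la)\lessapprox TU\la^3/M\le T^{2-2\eta},
\]
which is \eqref{five}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use \eqref{red2}. The range $U\le T^{1/3}$ is covered by \eqref{high}. For $U\ge T^{1/3}$, \eqref{mu4} bounds the term in \eqref{red2} by
\[
\lessapprox TU^2\min\Big(1,\frac{H+\la}U\Big)^4\la^{-4}\ll(TH^2+T^{5/3})\la^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $T^{1/10}\le H\le\la\le T^{1/3}$, and write $Y(t)=E(t+H)-E(t)$. The second argument of $\mu$ in \eqref{red2} is at least $U/2$. Using \eqref{B} for $U\le T^{1/3}$ and \eqref{mu4} for larger $U$, we obtain
\begin{equation}\label{tail}
\meas\{t\in[T,2T]:|Y(t)|\ge\la T^\e\}\lessapprox T^{11/8}\la^{-21/8}.
\end{equation}
Put
\[
I(t)=\int_t^{t+H}|\zeta(\tfrac12+iu)|^2du=Y(t)+O(H\log T).
\]
Let $\mathcal S$ be the set of $u\in[3T/2,2T]$ with $|\zeta(\frac12+iu)|^2\ge Z$, where $T^{1/7}\le Z\le T^{1/3}$, and take $H=ZT^{-2\e}$. By \cite[Theorem 1.2]{IvT},
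\[
|\zeta(\tfrac12+iu)|^2\ll1+\log T\int_{u-1}^{u+1}|\zeta(\tfrac12+iv)|^2dv.
\]
So for $u\in\mathcal S$ and $u-H+1\le t\le u-1$ we have $I(t)\gg Z/\log T$. For these $t$, therefore, $Y(t)\ge HT^\e$ and $I(t)\ll Y(t)$. Changing the order of integration and summing \eqref{tail} over dyadic $\la\ge H$, we find that
\[
H\int_{\mathcal S}|\zeta(\tfrac12+iu)|^2du\ll\int_{\substack{T\le t\le2T\\Y(t)\ge HT^\e}}Y(t)\,dt\lessapprox T^{11/8}H^{-13/8}.
\]
Thus $\int_{\mathcal S}|\zeta(\frac12+iu)|^2du\lessapprox T^{11/8}Z^{-21/8}$. For $1\le Z\le T^{1/7}$ this bound follows from the mean square formula. For $Z>T^{1/3}$ and large $T$ the set $\mathcal S$ is empty, by the pointwise bound for $E$. Summing over dyadic $Z$ gives the moment of order $29/4$. The sixth moment follows by H\"older's inequality from this and the classical bound $T^{1+\e}$ for the fourth moment.
\end{proof}

\end{document}
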